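\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\bN}{\mathbf N}
\newcommand{\bL}{\mathbf L}
\newcommand{\bs}{\mathbf s}
\newcommand{\be}{\mathbf e}
\newcommand{\bl}{\boldsymbol\lambda}
\newcommand{\cP}{\mathcal P}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cF}{\mathcal F}
\newcommand{\new}{\mathrm{new}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
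\numberwithin{equation}{section}

\begin{document}
\title{Explicit change of basis for Eisenstein series on $\GL(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the transition matrices, in both directions, between the Eisenstein series attached to the cusps of $\Gamma_0(N)\subset\SL_n(\Z)$ and the oldforms of newform Eisenstein series. The rank, level, nebentypus, archimedean type, parabolic subgroup and discrete inducing data are arbitrary. The entries are given by minors and cofactors of a Sylvester matrix built from local $L$-factors. For $n=2$ they reduce to formulas of Young.

For cuspidal inducing data, we deduce determinant formulas for the nondegenerate Fourier coefficients and for the scattering matrices.
\end{abstract}
\maketitle

\section{Introduction}
The continuous spectrum of $\Gamma_0(N)$ can be organized geometrically or arithmetically. The geometric description has one family of Eisenstein series for each cusp, and is the one in which the spectral theorem is usually stated. The arithmetic description starts from Eisenstein series that behave like newforms, with Fourier coefficients given by Euler products, and raises their level. For $\SL_2(\Z)$, Young \cite[Theorems 6.1 and 7.1]{Y} expressed each family in terms of the other, for every level, weight and nebentypus. Booker, Lee and Str\"ombergsson \cite{BLS} found such formulas independently and used them to extend Huxley's calculation \cite{Hux} of the scattering matrix.

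In this paper we solve the same problem for $\Gamma_0(N)\subset \SL_n(\Z)$, for every $n$. We allow any parabolic subgroup and any inducing data in the discrete spectrum, cuspidal or residual, so the result covers the whole continuous spectrum. The two directions are Theorems \ref{thm:A} and \ref{thm:B}. To a type of cusp and a prime $p$ we attach a square matrix, whose rows list the coefficients of certain products of Hecke polynomials. Its minors express the series attached to cusps through oldforms, and its cofactors give the inverse. Its determinant is the only denominator that occurs, and for cuspidal data it vanishes exactly where the oldform sections fail to be a basis. The case $n=2$ is Young's pair of theorems.

In Section \ref{sec:fourier} we evaluate the first Fourier coefficient of a newform Eisenstein series with cuspidal data, including its ramified Euler factors and root number. We then obtain all nondegenerate Fourier coefficients of the series attached to cusps, and the entries of the scattering matrices, as products of determinants. The archimedean place enters only through its Jacquet integral, which we leave unevaluated.

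In higher rank, Fourier coefficients and functional equations at level one were made explicit by Goldfeld, Miller, Stade and Woodbury \cite{GMW,GSW1,GSW2}. Balakci \cite{Ba} studied Eisenstein series for $\Gamma_0(N)$ when $n=3$. The parahoric Whittaker functions of Brubaker, Buciumas, Bump and Gustafsson \cite{BBBG} include the local Fourier coefficients for unramified principal series at primes exactly dividing $N$. Each of our two local bases is known by itself: the oldforms are due to Reeder \cite{R}, and the basis indexed by cusps is a case of the Mackey decomposition of Atobe, Kondo and Yasuda \cite{AKY}. To our knowledge, the transition between them at general level has not been determined for any $n\geq3$.

For $n=2$ one can argue by M\"obius inversion on the bottom row of a matrix. We use two other tools. One is a product rule for level-raising operators under parabolic induction (Lemma \ref{lem:product}). Its form was suggested by the multiplication of monodromy matrices in the algebraic Bethe ansatz \cite{KBI}, and we prove it by counting lattices. The other is a model of the space of oldforms as an exterior power of a space of polynomials, on which the Hecke operators act through the classical shift operators of Hardy space theory (Lemma \ref{lem:model}). In this model parabolic induction becomes an exterior product.

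\section{Definitions}
\subsection{Eisenstein series attached to cusps}\label{sec:cusps}
Let $K_1(N)\subset\GL_d(\widehat\Z)$ consist of the matrices with last row congruent to $(0,\dots,0,1)$ modulo $N$. A \emph{pair of level $N$} is a $\widehat\Z$-lattice $\Lambda\subset\A_f^d$ of column vectors together with a surjective homomorphism $\xi:\Lambda\to\Z/N\Z$. The group $\GL_d(\A_f)$ acts transitively on such pairs by $g(\Lambda,\xi)=(g\Lambda,\xi\circ g^{-1})$. The \emph{standard pair}, consisting of $\widehat\Z^d$ and its last coordinate, has stabilizer $K_1(N)$. If $v$ is a $K_1(N)$-fixed vector in a representation and $g$ takes the standard pair to $(\Lambda,\xi)$, we write $v[\Lambda,\xi]=gv$.

Fix $n=n_1+\dots+n_r$ with $r\geq2$. Let $\cF_i$ be the span of the first $n_1+\dots+n_i$ basis vectors, and let $P\subset \GL_n$ be the stabilizer of this flag. A pair of level $N$ in $\A_f^n$ has \emph{type} $\bN=(N_1,\dots,N_r)$, where $N=N_1\cdots N_r$, if $\xi(\Lambda\cap\cF_i)$ is generated by $N_{i+1}\cdots N_r$ for each $i$. Its \emph{graded pieces} are the pairs of level $N_i$ given by
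\[
\Lambda_i=(\Lambda\cap\cF_i)/(\Lambda\cap\cF_{i-1}),\qquad \xi_i=\frac{\xi}{N_{i+1}\cdots N_r}\bmod N_i .
\]

Let $\tau_i$ be an irreducible constituent of the discrete spectrum of $\GL_{n_i}(\Q)\R_{>0}\backslash\GL_{n_i}(\A)$, and put $\pi_i=\tau_i|\det|^{s_i}$ for $\bs=(s_1,\dots,s_r)\in\C^r$. We write $\pi_1\times\dots\times\pi_r$ for normalized induction from $P$. Given $K_1(N_i)$-fixed vectors $v_i$ in the finite parts of the $\pi_i$, define a function on pairs of level $N$ by
\begin{equation}\label{eq:bracket}
[v_1,\dots,v_r](\Lambda,\xi)=\bigotimes_{i}\vol(\Lambda_i)^{\rho_i}\,v_i[\Lambda_i,\xi_i],\qquad \rho_i=\frac12\Big(\sum_{j>i}n_j-\sum_{j<i}n_j\Big),
\end{equation}
if the pair has type $\bN$, and by $0$ otherwise. Here $\vol(\widehat\Z^d)=1$. Viewed as a function on $\GL_n(\A_f)/K_1(N)$, this is a vector in the finite part of $\pi_1\times\dots\times\pi_r$.

Fix any $O(n)$-finite vector $\phi$ in the archimedean part; this choice takes the place of the weight. The Eisenstein series attached to the cusps of type $\bN$ is
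\begin{equation}\label{eq:EN}
E_{\bN}(v_1,\dots,v_r)(g)=\sum_{\gamma\in P(\Q)\backslash\GL_n(\Q)}(\phi\otimes[v_1,\dots,v_r])(\gamma g),
\end{equation}
where each summand, an automorphic form on the Levi subgroup, is evaluated at the identity. The series converges when all $\mathrm{Re}(s_i-s_{i+1})$ are large, and continues meromorphically \cite{La}. Its restriction to $\SL_n(\R)$ is automorphic for the group $\Gamma_0(N)\subset\SL_n(\Z)$ of matrices with last row $(0,\dots,0,*)$ modulo $N$, with nebentypus determined by the central characters of the $\tau_i$. By Lemma \ref{lem:mackey} below, the vectors \eqref{eq:bracket} span all $K_1(N)$-fixed vectors.

\subsection{Individual cusps}\label{sec:borel}
We explain the relation with the classical definition when $P$ is minimal. Let $\Gamma_\infty$ be the upper triangular subgroup of $\SL_n(\Z)$, and suppose $\phi(bg)=\eta(b)\phi(g)$ for $b\in\Gamma_\infty$, where $\eta$ is a character of the diagonal signs. Let $\psi$ be a character modulo $N$. A cusp is a double coset $\Gamma_\infty\sigma\Gamma_0(N)$ in $\SL_n(\Z)$. It is \emph{singular} if $\theta_\sigma(b\sigma\gamma)=\eta(b)\overline\psi(\gamma_{nn})$ is well defined. In that case we extend $\theta_\sigma$ by zero and put
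\[
E_\sigma(g)=\sum_{\gamma\in\Gamma_\infty\backslash\SL_n(\Z)}\theta_\sigma(\gamma)\phi(\gamma g),\qquad g\in\SL_n(\R).
\]
For $n=2$ this is the series $E_{\mathfrak a}$ of \cite{Y} with $\mathfrak a=\sigma^{-1}\infty$, multiplied by the $s$-th power of the width of $\mathfrak a$.

A matrix $\gamma$ takes the standard pair to one of type $\bN$ precisely when the last row of $\gamma^{-1}$ is $(u_1N_2\cdots N_n,\dots,u_{n-1}N_n,u_n)$ with $(u_i,N_i)=1$. By column operations, the cusps of type $\bN$ correspond to the classes of $(u_i)$ in $\prod_i(\Z/N_i\Z)^*$ modulo the images of $(\Z/N\Z)^*$ and $\Gamma_\infty$. Let $\Psi_\bN$ be the set of tuples $\chi$ of primitive characters $\chi_i$, of conductor dividing $N_i$, such that $\prod_i\chi_i$ induces $\psi$ and $\prod_i\chi_i(b_{ii})=\eta(b)$ on $\Gamma_\infty$. The cusps of type $\bN$ are singular if and only if $\Psi_\bN$ is nonempty, and then they number $|\Psi_\bN|$.

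Take $\tau_i=\chi_i$ and $v_i=1$. The value of \eqref{eq:bracket} at $\gamma$ as above is $\chi(\gamma):=\prod_i\chi_i(u_i)$. Writing $E_{\bN,\chi}$ for \eqref{eq:EN}, we get from the orthogonality of characters
\begin{equation}\label{eq:finiteFourier}
E_{\bN,\chi}=\sum_{\sigma\text{ of type }\bN}\chi(\sigma)E_\sigma,\qquad E_\sigma=\frac1{|\Psi_\bN|}\sum_{\chi\in\Psi_\bN}\overline{\chi(\sigma)}\,E_{\bN,\chi}.
\end{equation}
Thus $E_{\bN,\chi}$ is the analogue of Young's $D_{\chi_1,\chi_2,f}$. For other $P$, only the blocks of size one carry a parameter $u_i$, since $\SL_d(\Z)$ is transitive on primitive vectors modulo $N$ for $d\geq 2$. From now on we work with \eqref{eq:EN}.

\subsection{Newform Eisenstein series and their oldforms}
We may assume that $\tau_i$ has a nonzero $K_1(N)$-fixed vector for some $N$, since otherwise it contributes nothing. Let $q_i$ be the least such $N$, and let $v_i^0$ be a nonzero vector of level $q_i$ in the finite part. It is unique up to a scalar \cite{JPSS,Mat,KY}. The \emph{newform Eisenstein series} is
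\[
E^\new=E_{(q_1,\dots,q_r)}(v_1^0,\dots,v_r^0).
\]

For a prime $p$ and $0\leq k\leq d-1$, define an operator on the $\GL_{d-1}(\Z_p)$-fixed vectors in a representation of $\GL_d(\Q_p)$ by
\begin{equation}\label{eq:Bdef}
B_kv=p^{-k(d-1-k)/2}\sum_h\diag(h,1)v,
\end{equation}
where $h\GL_{d-1}(\Z_p)$ runs through the double coset of $\diag(p^{-1}I_k,I_{d-1-k})$. Put $B_k=0$ for other $k$. These operators commute, and $B_0=1$. For a partition $\lambda$ with at most $d-1$ parts, each at most $\ell$, let
\[
T_\lambda=\det(B_{\lambda^{t}_i-i+j})_{1\leq i,j\leq\ell},
\]
where $\lambda^t$ is the conjugate partition. This is the Jacobi--Trudi expression for the Schur polynomial $s_\lambda$, with $B_k$ in place of the elementary symmetric polynomial $e_k$.

Let $\cY_d(L)$ be the set of families $\lambda=(\lambda_p)_p$, where $\lambda_p$ has at most $d-1$ parts, each at most $v_p(L)$, and put $T_\lambda=\prod_pT_{\lambda_p}$. The set $\cY_1(L)$ has one element. For $d=2$, the $T_\lambda$ with $\lambda\in\cY_2(L)$ are the operators $F(z)\mapsto F(Bz)$ with $B\mid L$.

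Suppose now that $N=q_1\cdots q_rL$. We shall compare the oldforms $T_\mu E^\new$, $\mu\in\cY_n(L)$, with the series
\[
E_{\bL,\bl}=E_{(q_1L_1,\dots,q_rL_r)}(T_{\lambda^1}v_1^0,\dots,T_{\lambda^r}v_r^0),\qquad L_1\cdots L_r=L,\quad\lambda^i\in\cY_{n_i}(L_i).
\]
Here $T_{\lambda^i}$ acts through $\pi_i$. By Proposition \ref{prop:local}, these span all the series \eqref{eq:EN} of level $N$. We also set
\[
\kappa(\bL)=\prod_{i<j}L_j^{\,n_i(s_i+1/2)}.
\]

\subsection{A Sylvester matrix}\label{sec:matrix}
Fix $p$. For an irreducible representation $\pi$ of $\GL_d(\Q_p)$, write
\[
L(s+\tfrac12,\pi)^{-1}=\prod_{k=1}^d(1-a_kp^{-s}),\qquad L(s+\tfrac12,\widetilde\pi)^{-1}=\prod_{k=1}^d(1-b_kp^{-s}),
\]
allowing some parameters to be zero, and put
\[
Q(z)=\prod_{k=1}^d(1-a_kz),\qquad Q^*(z)=\prod_{k=1}^d(z-b_k).
\]
Let $a_{i,k},b_{i,k},Q_i,Q_i^*$ be these objects for $\pi_{i,p}$. With $\ell_i=v_p(L_i)$ and $\ell=v_p(L)$, define
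\[
G_i(z)=\prod_{j<i}Q_j(z)\prod_{j>i}z^{\ell_j}Q_j^*(z),\qquad R_p=\prod_{i<j}\prod_{k,k'}(1-a_{i,k}b_{j,k'}).
\]
Let $M_p(\bL)$ be the following square matrix of size $n+\ell$. Its rows are indexed by $(i,j)$ with $0\leq j<n_i+\ell_i$, ordered by decreasing $i$ and then by increasing $j$. Row $(i,j)$ lists the coefficients of $z^0,\dots,z^{n+\ell-1}$ in
\[
\begin{cases}Q_iG_i,& j=0\text{ and }\ell_i>0,\\ z^jG_i,&\text{otherwise.}\end{cases}
\]
We identify each row with its polynomial.

For a partition $\lambda$ with at most $d-1$ parts, put $I_d(\lambda)=\{0,\lambda_{d-1}+1,\dots,\lambda_1+d-1\}$. We say that $\bl$ \emph{selects} the $n$ rows $(i,j)$ with $j\in I_{n_i}(\lambda^i_p)$. Let $X_p(\bL,\bl;\mu)$ be the minor of $M_p(\bL)$ on the selected rows and the columns $I_n(\mu_p)$. Let $Y_p(\bL,\bl;\mu)$ be its cofactor, that is, the complementary minor with the sign it carries in the Laplace expansion.

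\begin{lemma}\label{lem:det}
We have $\det M_p(\bL)=R_p$.
\end{lemma}
\begin{proof}
Since $Q_i(0)=1$ and $\deg Q_i\leq n_i$, row operations replace each exceptional row $Q_iG_i$ by $G_i$. The polynomial $G=z^{\ell_r}Q_r^*$ is monic of degree $m=n_r+\ell_r$. In the basis $1,\dots,z^{m-1},G,zG,\dots$ the matrix is block triangular. One diagonal block is the corresponding matrix for $\pi_1,\dots,\pi_{r-1}$. The other represents multiplication by $Q_1\cdots Q_{r-1}$ on $\C[z]/(G)$, and has determinant $\prod_{i<r}\prod_{k}Q_i(b_{r,k})$. Now use induction on $r$.
\end{proof}

\section{Preliminary formulas}
\subsection{Local sections}
In local statements we omit the subscript $p$. Let $V_m(\pi)$ be the space of $K_1(p^m)$-fixed vectors in a smooth representation $\pi$ of $\GL_d(\Q_p)$, and let $V(\pi)$ be the external direct sum of these spaces. A vector thus always comes with a specified level. Pairs, types and the bracket \eqref{eq:bracket} make sense over $\Q_p$, with $N_i=p^{m_i}$. If $\pi_i$ has central character $\omega_i$ and $v_i\in V_{m_i}(\pi_i)$, define
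\[
v_1\circ\dots\circ v_r=\Big(\prod_{i<j}t_i^{m_j}\Big)[v_1,\dots,v_r],\qquad t_i=\omega_i(p)^{-1}p^{n_i/2}.
\]
Graded pieces may be formed in stages, so this product is associative under induction in stages.

\begin{lemma}[cf.\ \cite{AKY}]\label{lem:mackey}
The product $\circ$ gives an isomorphism
\[
\bigoplus_{m_1+\dots+m_r=m}V_{m_1}(\pi_1)\otimes\dots\otimes V_{m_r}(\pi_r)\cong V_m(\pi_1\times\dots\times\pi_r).
\]
\end{lemma}
\begin{proof}
By the Iwasawa decomposition, each $P(\Q_p)$-orbit of pairs contains one with $\Lambda=\Z_p^n$. Then $\xi$ is a row vector modulo $p^m$. Using $P(\Z_p)$ we may change basis within a block, and add multiples of entries of earlier blocks to later ones. This brings the $i$-th block to $(0,\dots,0,p^{m_{i+1}+\dots+m_r})$, so the type determines the orbit. A change of basis $k_i$ alters this block by a multiple of $p^{m_i+\dots+m_r}$ exactly when $k_i\in K_1(p^{m_i})$, and these are exactly the alterations that the unipotent radical can undo. The stabilizer therefore projects onto $\prod_iK_1(p^{m_i})$ in the Levi subgroup, and the lemma follows.
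\end{proof}

For global pure tensors $v_i$ of level $N_i$ we have
\begin{equation}\label{eq:localglobal}
\kappa(\bN)\,[v_1,\dots,v_r]=\bigotimes_p v_{1,p}\circ\dots\circ v_{r,p}.
\end{equation}
Indeed, put $H_i=N_{i+1}\cdots N_r$. At $p$, the global $\xi_i$ is the local one divided by the unit $H_ip^{-v_p(H_i)}$, and this multiplies $v_{i,p}[\Lambda_i,\xi_i]$ by $\omega_{i,p}(H_ip^{-v_p(H_i)})$. Since $\prod_p\omega_{i,p}(H_i)=H_i^{-n_is_i}$, we obtain \eqref{eq:localglobal}.

\subsection{Hecke operators}
Let $v\in V_m(\pi)$. For a pair $(\Lambda,\xi)$ of level $p^{m+1}$, consider
\begin{equation}\label{eq:Blattice}
p^{-k(d-1-k)/2}\sum_{\substack{\Lambda\subset\Lambda'\subset p^{-1}\Lambda,\ [\Lambda':\Lambda]=p^k\\ \xi(p\Lambda')\equiv0\bmod p}}v[\Lambda',\xi'],\qquad \xi'(\zeta)=\frac{\xi(p\zeta)}p\bmod p^m .
\end{equation}
This depends equivariantly on the pair and equals \eqref{eq:Bdef} at the standard pair. Hence $B_k$ maps $V_m$ to $V_{m+1}$, and \eqref{eq:Blattice} is $(B_kv)[\Lambda,\xi]$.

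For two pairs of level $p^m$, write $(\Lambda',\xi')\prec_k(\Lambda,\xi)$ if $p\Lambda\subset\Lambda'\subset\Lambda$, $[\Lambda:\Lambda']=p^k$ and $\xi'=\xi|_{\Lambda'}$. Define endomorphisms of $V_m$ by
\begin{align*}
(A_kv)[\Lambda,\xi]&=p^{-k(d+1-k)/2}\sum_{(\Lambda',\xi')\prec_k(\Lambda,\xi)}v[\Lambda',\xi'],\\
(C_kv)[\Lambda,\xi]&=p^{-k(d+1-k)/2}\sum_{(\Lambda,\xi)\prec_k(\Lambda',\xi')}v[\Lambda',\xi'].
\end{align*}
They are given by mutually inverse unions of double cosets, so they are adjoint when $\pi$ is unitary. With an indeterminate $x$, put
\[
A=\sum_kA_kx^{d-k},\qquad B=\sum_kB_kx^k,\qquad C=\sum_kC_kx^k .
\]

\begin{lemma}[Product rule]\label{lem:product}
For $v_i\in V(\pi_i)$ we have
\[
B(v_1\circ v_2)=Bv_1\circ Cv_2+Av_1\circ Bv_2.
\]
\end{lemma}
The proof is elementary, and is given in Section \ref{sec:product}.

\subsection{Results from local newform theory}\label{sec:facts}
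Let $\be=\prod_v\be_v$ be the character of $\Q\backslash\A$ with $\be_\infty(x)=e^{2\pi ix}$. It defines a character of the upper unipotent group $U_d$ through the sum of the superdiagonal entries. All Whittaker models and $\varepsilon$-factors refer to $\be$.

Let $\pi$ be an irreducible unitary generic representation of $\GL_d(\Q_p)$, with newvector $v^0$ of level $p^c$. Normalize the Whittaker functions by $W_{v^0}(1)=1$. For $\mu\in\Z^{d-1}$ and $v\in V(\pi)$ put
\[
\hat v(\mu)=\delta^{-1/2}(p^\mu)\,W_v(\diag(p^\mu,1)),
\]
where $\delta$ is the modulus character of the Borel subgroup of $\GL_{d-1}$. This vanishes unless $\mu$ is a partition. We use the following facts.
\begin{enumerate}
\item[(a)] $\dim V_{c+\ell}(\pi)=\binom{\ell+d-1}{d-1}$, and $\varepsilon(s,\pi)=\varepsilon(\frac12,\pi)p^{-c(s-1/2)}$ \cite{JPSS,Mat,R}.
\item[(b)] $\hat v^0(\mu)=s_\mu(a_1,\dots,a_d)$, and $\deg Q<d$ if $c>0$ \cite{Shi}, \cite[Section 4]{Mi}.
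\item[(c)] The sum $\sum_\mu|\hat v(\mu)|^2$, which is the integral of $|W_v|^2$ over $U_{d-1}\backslash\GL_{d-1}$, converges and is a fixed positive multiple of $\|v\|^2$ \cite{JS,Be}.
\item[(d)] If $\pi_1,\pi_2$ are irreducible, unitary and generic, then so is $\pi_1\times\pi_2$ \cite{Be}. Its $L$- and $\varepsilon$-factors are the products of those of $\pi_1$ and $\pi_2$ \cite{GJ}.
\end{enumerate}
By (b) and (c), the Taylor coefficients of $1/Q$ are square summable, so $|a_k|<1$ (for $d=1$ this is clear). By unitarity we may take $b_k=\overline{a_k}$.

Shintani's recursion for spherical Whittaker functions on $\GL_{d-1}$ \cite{Shi} gives, for a partition $\mu$ and $v\in V_m$,
\begin{equation}\label{eq:pieri}
\widehat{B_kv}(\mu)=\sum_{\epsilon}\hat v(\mu-\epsilon),\qquad\text{and, if } m\geq1,\quad \widehat{A_kv}(\mu)=\sum_{\epsilon}\hat v(\mu+\epsilon).
\end{equation}
Here $\epsilon\in\{0,1\}^{d-1}$ has exactly $k$ nonzero entries. For the second formula, note that $A_k$ sums over matrices $\left(\begin{smallmatrix}h&\beta\\0&1\end{smallmatrix}\right)$, with $h$ in the double coset of $\diag(pI_k,I_{d-1-k})$ and $\beta\in\Z_p^{d-1}/h\Z_p^{d-1}$. The sum over $\beta$ contributes $p^k$; see \cite[Section 3]{Mi}.

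\subsection{Oldforms as alternating polynomials}
Let $\cP_k$ be the space of polynomials in $z$ of degree less than $k$. We identify $f_1\wedge\dots\wedge f_k$ with $\det(f_i(z_j))$, and write
\[
\Delta_k=1\wedge z\wedge\dots\wedge z^{k-1},\qquad g\odot(f_1\wedge\dots\wedge f_k)=gf_1\wedge\dots\wedge gf_k,\qquad y=1+xz.
\]
For $\pi$ as in Section \ref{sec:facts} and $v\in V_{c+\ell}(\pi)$, define
\begin{equation}\label{eq:udef}
u=u(v)=Q\odot\sum_\mu\hat v(\mu)\,s_\mu\Delta_{d-1},\qquad u^\flat=Q^{\min(\ell,1)}\wedge(z\odot u).
\end{equation}

\begin{lemma}\label{lem:model}
The map $v\mapsto u(v)$ is an isomorphism from $V_{c+\ell}(\pi)$ onto $\bigwedge^{d-1}\cP_{\ell+d-1}$, and $u(T_\lambda v^0)=s_\lambda\Delta_{d-1}$. In this model $Bu=y\odot u$. If $\ell\geq1$, then
\begin{equation}\label{eq:AC}
(Au)^\flat=xQ\wedge(y\odot u),\qquad Cu\wedge z^{\ell-1}Q^*=(y\odot u)\wedge z^{\ell-1}Q^*.
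\end{equation}
If $\ell=0$, then $A$ and $C$ act by the scalars $x^dQ(-1/x)$ and $(-x)^dQ^*(-1/x)$.
\end{lemma}
\begin{proof}
Fact (b) and Cauchy's identity give $u(v^0)=\Delta_{d-1}$. By \eqref{eq:pieri} and Pieri's rule, $B_k$ is multiplication by $e_k(z_1,\dots,z_{d-1})$. This gives the formulas for $B$ and $T_\lambda$. The $s_\lambda\Delta_{d-1}$ with $\lambda_1\leq\ell$ form a basis of the exterior power, so $u$ is an isomorphism by (a).

If $\ell=0$, then $A_k$ has eigenvalue $e_k(a_1,\dots,a_d)$. For $c=0$ this is the usual formula for spherical Hecke eigenvalues, and for $c>0$ it follows from (b) and \eqref{eq:pieri} at $\mu=0$. The adjoint $C_k$ then has eigenvalue $e_k(b_1,\dots,b_d)$.

Let $\ell\geq1$. Give the Hardy space of the disc the inner product $\int_{|z|=1}f\overline g|Q|^{-2}$, with the circle of measure $1$. The functions $z^kQ$ form an orthonormal basis, so by (c) the induced inner product on the exterior power corresponds to an invariant one on $\pi$. The adjoint of multiplication by $z$ is $Sf=(f-f(0)Q)/z$, which preserves $\cP_{\ell+d-1}$. By \eqref{eq:pieri}, $A_k$ is the adjoint of multiplication by $e_k$, so that $A=x\bigwedge^{d-1}(x+S)$. Since $z(x+S)f=yf-f(0)Q$, the first formula in \eqref{eq:AC} follows.

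For $f\in\cP_{\ell+d-1}$ and $|z|=1$ we have $z^{\ell-1}Q^*\overline f|Q|^{-2}=z^{\ell+d-1}\overline f/Q$, which extends holomorphically to the disc and vanishes at $0$. Thus $z^{\ell-1}Q^*$ spans the orthogonal complement of $\cP_{\ell+d-1}$ in $\cP_{\ell+d}$. The adjoint $S'$ of $S|_{\cP_{\ell+d-1}}$ therefore satisfies $S'f-zf\in\C z^{\ell-1}Q^*$. As $C=\bigwedge^{d-1}(1+xS')$, we obtain the second formula.
\end{proof}

\begin{lemma}\label{lem:aux}
For every $\ell\geq0$ we have
\begin{align}
y\odot u^\flat&=(Bu)^\flat+z\odot(Au)^\flat, \label{eq:aux1}\\
y\odot\Delta_d&=(-x)^dQ^*(-1/x)\,\Delta_d+x\,(y\odot\Delta_{d-1})\wedge Q^*. \label{eq:aux2}
\end{align}
\end{lemma}
\begin{proof}
For $\ell\geq1$, \eqref{eq:aux1} follows from \eqref{eq:AC} on writing $yQ=Q+xzQ$ in the first factor. For $\ell=0$ take $u=\Delta_{d-1}$, so that $u^\flat=\Delta_d$ and $y\odot u^\flat=y\wedge(zy\odot\Delta_{d-1})$. Comparing values at $0$ and $-1/x$ shows that
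\[
y\equiv Q+xQ(-1/x)z \pmod{zy\cP_{d-1}}.
\]
Also $z\wedge(zy\odot\Delta_{d-1})=x^{d-1}(z\odot\Delta_d)$. This proves \eqref{eq:aux1}.

Next, $y\odot\Delta_d=(y\odot\Delta_{d-1})\wedge yz^{d-1}$. Comparing leading coefficients and values at $-1/x$ shows that
\[
yz^{d-1}\equiv xQ^*+(-x)^dQ^*(-1/x)z^{d-1}\pmod{y\cP_{d-1}}.
\]
Since $(y\odot\Delta_{d-1})\wedge z^{d-1}=\Delta_d$, we get \eqref{eq:aux2}.
\end{proof}

\section{Decomposition into oldforms}
\begin{theorem}\label{thm:A}
For all $\tau_1,\dots,\tau_r$, $\phi$, $\bL$ and $\bl$ as in Section 2, we have the identity of meromorphic functions of $\bs$
\begin{equation}\label{eq:A}
E_{\bL,\bl}=\frac1{\kappa(\bL)}\sum_{\mu\in\cY_n(L)}\Big(\prod_{p\mid L}\frac{X_p(\bL,\bl;\mu)}{R_p}\Big)T_\mu E^\new .
\end{equation}
\end{theorem}

Remarks. For minimal $P$ there is only one $\bl$, and
\[
Q_i=1-\chi_i(p)p^{-1/2-s_i}z,\qquad Q_i^*=z-\overline{\chi_i}(p)p^{-1/2+s_i}.
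\]
With $[z^k]$ denoting a coefficient and $\mu_p=(\mu_1,\dots,\mu_{n-1},0)$, the minor is
\[
X_p=\det\Big([z^{\mu_k+n-k}]\ Q_i^{\min(\ell_i,1)}\prod_{j<i}Q_j\prod_{j>i}z^{\ell_j}Q_j^*\Big)_{1\leq i,k\leq n}.
\]
Together with \eqref{eq:finiteFourier}, this decomposes each $E_\sigma$.

Take $n=2$ and $s_1=-s_2=s-\frac12$. In the notation of \cite{Y} we have $E^\new=\chi_1(-1)q_2^{-s}E_{\chi_1,\overline{\chi_2}}$. With $\mu(\cdot)$ the M\"obius function, the right side of \eqref{eq:A} becomes
\[
L_2^{-s}\prod_{p\mid L}\Big(1-\frac{\chi_1(p)\overline{\chi_2}(p)}{p^{2s}}\Big)^{-1}\sum_{d\mid L_1}\sum_{e\mid L_2}\frac{\mu(d)\mu(e)\chi_1(d)\overline{\chi_2}(e)}{(de)^s}E^\new\Big(\frac{dL_2}ez\Big).
\]
Inserting this in \eqref{eq:finiteFourier} recovers \cite[Theorem 6.1]{Y}.

The theorem rests on a local statement that needs neither unitarity nor genericity.

\begin{prop}\label{prop:local}
Let $\pi_i$ be irreducible smooth representations of $\GL_{n_i}(\Q_p)$ with $V(\pi_i)\neq0$. Let $c_i$ be least with $V_{c_i}(\pi_i)\neq0$, and let $v_i^0$ be a nonzero vector in this space. Then the $T_\lambda v_i^0$ with $\lambda_1\leq\ell_i$ span $V_{c_i+\ell_i}(\pi_i)$. Put $f^0=v_1^0\circ\dots\circ v_r^0$, and regard $T_{\lambda^i}v_i^0$ as an element of $V_{c_i+\ell_i}(\pi_i)$. Then
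\begin{equation}\label{eq:localA}
R\cdot\big(T_{\lambda^1}v_1^0\circ\dots\circ T_{\lambda^r}v_r^0\big)=\sum_{\mu\in\cY_n(p^\ell)}X(\bL,\bl;\mu)\,T_\mu f^0 .
\end{equation}
\end{prop}

We begin with two blocks.

\begin{lemma}\label{lem:two}
Let $\pi_1,\pi_2$ be irreducible, unitary and generic. Take $f^0=v_1^0\circ v_2^0$ as the newvector of $\pi_1\times\pi_2$. If $v_i\in V_{c_i+\ell_i}(\pi_i)$ and $u_i=u(v_i)$, then
\begin{equation}\label{eq:two}
R\,u(v_1\circ v_2)^\flat=(Q_1\odot u_2^\flat)\wedge(z^{\ell_2}Q_2^*\odot u_1^\flat).
\end{equation}
\end{lemma}
\begin{proof}
By Lemma \ref{lem:mackey} and fact (d), $f^0$ is indeed a newvector, and Lemma \ref{lem:model} applies to $\pi_1\times\pi_2$ with $Q=Q_1Q_2$. Also $R\neq0$, since all parameters have modulus less than $1$. Define a bilinear product by
\[
u_1*u_2=\begin{cases}
(Q_1\odot u_2)\wedge(z^{\ell_2-1}Q_2^*\odot u_1^\flat),&\ell_2\geq1,\\
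(Q_1\odot u_2^\flat)\wedge(Q_2^*\odot u_1),&\ell_2=0,\ \ell_1\geq1,
\end{cases}
\]
and by $\Delta_{n_1-1}*\Delta_{n_2-1}=R\Delta_{n-1}$ if $\ell_1=\ell_2=0$. Whenever $\ell_i=0$ we may assume $u_i=\Delta_{n_i-1}$.

We first check that $(u_1*u_2)^\flat$ is the right side of \eqref{eq:two}. For $\ell_2\geq1$ this is immediate. For $\ell_2=0<\ell_1$, both are equal to $(Q_1\odot\Delta_{n_2+1})\wedge(zQ_2^*\odot u_1)$. For $\ell_1=\ell_2=0$ it is the identity
\begin{equation}\label{eq:sylvester}
R\Delta_n=(Q_1\odot\Delta_{n_2})\wedge(Q_2^*\odot\Delta_{n_1})
\end{equation}
of Lemma \ref{lem:det}. It therefore suffices to show that $R\,u(v_1\circ v_2)=u_1*u_2$.

We claim that
\begin{equation}\label{eq:claim}
y\odot(u_1*u_2)=Bu_1*Cu_2+Au_1*Bu_2.
\end{equation}
Suppose $\ell_2\geq1$, and put $H=z^{\ell_2-1}Q_2^*$. By \eqref{eq:aux1}, the left side is
\[
(Q_1y\odot u_2)\wedge(H\odot(Bu_1)^\flat)+(Q_1y\odot u_2)\wedge(zH\odot(Au_1)^\flat).
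\]
The second term is $Au_1*Bu_2$. In the first, $H\odot(Bu_1)^\flat$ begins with the factor $Q_1H$. So by \eqref{eq:AC} we may replace $y\odot u_2$ by $Cu_2$, which gives $Bu_1*Cu_2$.

Suppose $\ell_2=0<\ell_1$. By \eqref{eq:aux2}, the left side of \eqref{eq:claim} is
\[
(Q_1\odot(Cu_2)^\flat)\wedge(Q_2^*\odot Bu_1)+(Q_1\odot Bu_2)\wedge\big(Q_2^*\odot(xQ_1\wedge(y\odot u_1))\big),
\]
and this equals the right side by \eqref{eq:AC}.

Suppose $\ell_1=\ell_2=0$. Substituting $-1/x$ for the first variable is an antiderivation of the exterior algebra, and it sends $g\odot\Delta_d$ to $x^{1-d}g(-1/x)\,(gy\odot\Delta_{d-1})$. Apply it to \eqref{eq:sylvester} and multiply by $x^{n-1}$. The result is
\begin{multline*}
R\,(y\odot\Delta_{n-1})=x^{n_1}Q_1(-1/x)\,(Q_1y\odot\Delta_{n_2-1})\wedge(Q_2^*\odot\Delta_{n_1})\\
+(-x)^{n_2}Q_2^*(-1/x)\,(Q_1\odot\Delta_{n_2})\wedge(Q_2^*y\odot\Delta_{n_1-1}),
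\end{multline*}
which is \eqref{eq:claim} by the last sentence of Lemma \ref{lem:model}.

By Lemma \ref{lem:mackey} there is a linear map $\tilde u$ on $V(\pi_1\times\pi_2)$ with $\tilde u(v_1\circ v_2)=R^{-1}u_1*u_2$. It sends $f^0$ to $\Delta_{n-1}$. Comparing \eqref{eq:claim} with the product rule shows that it turns $B_k$ into multiplication by $e_k$. Hence $\tilde u$ and $u$ agree on every $T_\mu f^0$, and these vectors span.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
Suppose first that the $\pi_i$ are unitary and generic. Apply Lemma \ref{lem:two} to $\pi_1\times\dots\times\pi_{r-1}$ and $\pi_r$. By induction on $r$,
\begin{equation}\label{eq:wedge}
R\,u(v_1\circ\dots\circ v_r)^\flat=(G_r\odot u_r^\flat)\wedge\dots\wedge(G_1\odot u_1^\flat).
\end{equation}
For $v_i=T_{\lambda^i}v_i^0$, the right side is the exterior product of the selected rows of $M(\bL)$. Since $Q(0)=1$, the coefficient of $\bigwedge_{k\in I_n(\mu)}z^k$ in $u^\flat$ is the coefficient of $s_\mu\Delta_{n-1}$ in $u$. This proves \eqref{eq:localA}.

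Next replace each $\pi_i$ by a full induced representation
\[
\Pi_i=\sigma_{i1}|\det|^{s_{i1}}\times\dots\times\sigma_{ik_i}|\det|^{s_{ik_i}},
\]
with the $\sigma_{ij}$ unitary and square-integrable. Let $v_i^0$ be the $\circ$-product of the newvectors of the factors, and let $Q_i,Q_i^*$ be the products of their polynomials. For imaginary $s_{ij}$ we are in the case just treated. After restricting sections to $\GL_n(\Z_p)$, both sides of \eqref{eq:localA} are Laurent polynomials in the $p^{-s_{ij}}$ with values in a fixed vector space. So \eqref{eq:localA} holds for all $s_{ij}\in\C$.

Finally, any irreducible $\pi_i$ is the Langlands quotient of some $\Pi_i$ with $\mathrm{Re}\,s_{i1}\geq\mathrm{Re}\,s_{i2}\geq\cdots$, and the two have the same $Q_i$ and $Q_i^*$ \cite[Section 3]{J}. For $j<j'$, an $a$-parameter of the $j$-th factor of $\Pi_i$ times a $b$-parameter of the $j'$-th has modulus less than $p^{-\mathrm{Re}(s_{ij}-s_{ij'})}\leq1$. So the quantity $R$ formed from the factors of $\Pi_i$ is nonzero. Formula \eqref{eq:localA} for these factors, with Lemmas \ref{lem:mackey} and \ref{lem:model}, shows that $V(\Pi_i)$ is generated from $v_i^0$ by the $B_k$. As $V(\Pi_i)\to V(\pi_i)$ is surjective, the image of $v_i^0$ is nonzero and generates $V(\pi_i)$. This gives the spanning assertion. The induced map $\Pi_1\times\dots\times\Pi_r\to\pi_1\times\dots\times\pi_r$ respects $\circ$ and the $T_\mu$, so \eqref{eq:localA} descends.
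\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
No $R_p$ vanishes identically in $\bs$. Divide \eqref{eq:localA} by $R_p$ and take the tensor product over $p\mid L$, with the vectors $f_p^0$ at the other primes. Apply \eqref{eq:localglobal} to both sides, noting that $\kappa(q_1L_1,\dots,q_rL_r)=\kappa(q_1,\dots,q_r)\kappa(\bL)$. This gives \eqref{eq:A} for the sections. Forming Eisenstein series commutes with the action of $\GL_n(\A_f)$, so the theorem follows.
\end{proof}

\section{Inversion}
\begin{theorem}\label{thm:B}
In the setting of Theorem \ref{thm:A}, for every $\mu\in\cY_n(L)$ we have
\begin{equation}\label{eq:B}
T_\mu E^\new=\sum_{L_1\cdots L_r=L}\kappa(\bL)\sum_{\bl}\Big(\prod_{p\mid L}Y_p(\bL,\bl;\mu)\Big)E_{\bL,\bl},
\end{equation}
where $\bl$ runs over $\prod_i\cY_{n_i}(L_i)$.
\end{theorem}

Remark. For $n=2$ and $\mu_p=(j)$, the cofactor is $(\chi_1(p)p^{-s})^{\ell_2-j}$ if $j\leq\ell_2$, and $(\overline{\chi_2}(p)p^{-s})^{j-\ell_2}$ if $j\geq\ell_2$. With \eqref{eq:finiteFourier}, this recovers \cite[Theorem 7.1]{Y}.

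The matrix $M_p(\bL)$ changes with $\bL$, so the theorem needs more than the usual relation between minors and cofactors.

\begin{lemma}\label{lem:inverse}
Let $L=p^\ell$. The sum $\sum_{\mu\in\cY_n(L)} X(\bL',\bl';\mu)Y(\bL,\bl;\mu)$ equals $R$ if $(\bL',\bl')=(\bL,\bl)$, and is zero otherwise.
\end{lemma}
\begin{proof}
In $M(\bL)$, replace the rows selected by $\bl$ with the rows of $M(\bL')$ selected by $\bl'$. Call these the new rows, and the remaining $\ell$ rows the old rows. Every old row has $j\geq1$, and so has no constant term. In the Laplace expansion along the new rows, only sets of columns containing $0$ contribute, and these are the sets $I_n(\mu)$. Our sum is therefore the determinant of this matrix. If $\bL'=\bL$, then either the matrix is $M(\bL)$ and Lemma \ref{lem:det} applies, or it has a repeated row.

Let $\bL'\neq\bL$. Put $h_i=\sum_{j>i}\ell_j$, $h_i'=\sum_{j>i}\ell'_j$ and $d_i=\sum_{j>i}n_j$. Suppose that $h_i<h_i'$ for some $i$. The blocks $1,\dots,i$ supply $n-d_i$ new rows and $\ell-h_i$ old rows, all divisible by $z^{h_i+1}Q_{i+1}^*\cdots Q_r^*$. The multiples of this polynomial in $\cP_{n+\ell}$ form a space of dimension $n-d_i+\ell-h_i-1$, so the determinant vanishes.

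Otherwise let $i$ be least with $h_i>h_i'$. Then $h_{i-1}=h'_{i-1}$, so $\ell_i'>0$, and the new row $(i,0)$ is
\[
Q_1\cdots Q_i\,z^{h_i'}Q_{i+1}^*\cdots Q_r^*.
\]
It lies in $Q_1\cdots Q_i\cP_{d_i+h_i}$. So do the $d_i$ new rows and $h_i$ old rows from the blocks $i+1,\dots,r$. Again the rows are dependent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
For $L=p^\ell$, the indices $\mu$ and $(\bL,\bl)$ each take $\binom{\ell+n-1}{n-1}$ values. So Lemma \ref{lem:inverse} says that the square matrices $R^{-1}X$ and $Y^t$ are inverse to each other when $R\neq0$. In that case \eqref{eq:localA} gives
\begin{equation}\label{eq:localB}
T_\mu f^0=\sum_{\bL,\bl}Y(\bL,\bl;\mu)\,\big(T_{\lambda^1}v_1^0\circ\dots\circ T_{\lambda^r}v_r^0\big),
\end{equation}
and by continuity this holds for all $\bs$. Now apply \eqref{eq:localglobal} as before.
\end{proof}

The denominators in Theorem \ref{thm:A} cannot be avoided.

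\begin{coro}
Let $\pi_1,\dots,\pi_r$ be unramified twists of irreducible unitary generic representations over $\Q_p$, and let $\ell\geq1$. The vectors $T_\mu f^0$, $\mu\in\cY_n(p^\ell)$, form a basis of $V_{c_1+\dots+c_r+\ell}(\pi_1\times\dots\times\pi_r)$ if and only if $R\neq0$.
\end{coro}
\begin{proof}
Their number is the dimension of the space, and they span if $R\neq0$. If $R=0$, then $Q_i$ and $Q_j^*$ share a root $\beta$ for some $i<j$, so every $G_k$ vanishes at $\beta$. Write $(z-\beta)\odot\Delta_{n-1}=\sum_\mu\gamma_\mu s_\mu\Delta_{n-1}$. Then $\sum_\mu\gamma_\mu Y(\bL,\bl;\mu)$ is the determinant obtained by replacing the selected rows of $M(\bL)$ with $1,z(z-\beta),\dots,z^{n-1}(z-\beta)$. All rows but one are divisible by $z(z-\beta)$, so it vanishes. By \eqref{eq:localB}, $\sum_\mu\gamma_\mu T_\mu f^0=0$.
\end{proof}

\section{Fourier coefficients and scattering matrices}\label{sec:fourier}
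\subsection{Fourier coefficients}
In this section the $\tau_i$ are cuspidal, which includes Dirichlet characters. For an automorphic form $F$ put
\[
W(F,g)=\int_{U_n(\Q)\backslash U_n(\A)}F(xg)\,\overline{\be(x)}\,dx .
\]
Factor the corresponding functional on $\tau_i$ into local functionals $\cW_{i,v}$, with $\cW_{i,p}(v^0_{i,p})=1$ for all $p$. At each place define the Jacquet integral
\[
\cJ(f)=\int_{U'}(\cW_1\otimes\dots\otimes\cW_r)(f(wx))\,\overline{\be(x)}\,dx .
\]
Here $U'$ is the unipotent radical of the standard parabolic with blocks $n_r,\dots,n_1$, and $w$ has the blocks $I_{n_1},\dots,I_{n_r}$ on its antidiagonal, starting at the top right. The integral converges when the $\mathrm{Re}(s_i-s_{i+1})$ are large and is defined by continuation elsewhere. At a finite place it is a Laurent polynomial in the $p^{-s_i}$ on flat sections \cite{CS}. The Eisenstein series of a factorizable section has $W(E,g)=\prod_v\cJ_v(g_vf_v)$ \cite[Chapter 7]{Sha}. We write $W_\phi(g)=\cJ_\infty(g\phi)$.

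Let $\nu=(\nu_p)$ be a family of partitions with at most $n-1$ parts, almost all empty, and let $a_\nu\in\GL_n(\A_f)$ have components $\diag(p^{\nu_p},1)$. Up to a diagonal translation of $g\in\GL_n(\R)$, $W(F,ga_\nu)$ is the classical Fourier coefficient with indices $m_k=\prod_pp^{\nu_{p,k}-\nu_{p,k+1}}$. Define $\widetilde X_p(\bL,\bl;\nu)$ like $X_p$, but with each row first divided by $Q_1\cdots Q_r$ and expanded as a power series in $z$.

\begin{theorem}\label{thm:fourier}
Let $\varepsilon_j=\prod_p\varepsilon(\frac12,\tau_{j,p})$, and put
\[
\alpha(\bs)=\prod_{i<j}\big(\varepsilon_j\,q_j^{1/2+s_i-s_j}\big)^{-n_i}\prod_pR_p .
\]
Then $W(E^\new,g)=\alpha(\bs)W_\phi(g)$ for $g\in\GL_n(\R)$. More generally,
\[
W(E_{\bL,\bl},ga_\nu)=\frac{\alpha(\bs)}{\kappa(\bL)}\,W_\phi(g)\prod_p\delta^{1/2}(p^{\nu_p})\frac{\widetilde X_p(\bL,\bl;\nu)}{R_p}.
\]
\end{theorem}

Remarks. The factor at $p$ in the last product is $1$ if $p\nmid L$ and $\nu_p$ is empty. For $p\nmid q_1\cdots q_r$ we have $R_p^{-1}=\prod_{i<j}L_p(1+s_i-s_j,\tau_i\times\widetilde\tau_j)$, which gives the continuation of $\alpha$. For $n=2$, $\alpha$ is the Gauss sum of $\overline{\chi_2}$ divided by $q_2^{2s}L(2s,\chi_1\overline{\chi_2})$, in agreement with \cite[Proposition 4.1]{Y}.

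\begin{lemma}\label{lem:jacquet}
For irreducible unitary generic $\pi_i$ over $\Q_p$, we have
\[
\cJ(f^0)=R\prod_{i<j}\varepsilon(\tfrac12,\pi_j)^{-n_i}.
\]
\end{lemma}
\begin{proof}
Let $J(\pi_1,\dots,\pi_r)$ be the left side divided by the right side. The Jacquet integral may be computed in stages, so
\begin{equation}\label{eq:stages}
J(\pi_1,\dots,\pi_r)=J(\pi_1,\dots,\pi_k)\,J(\pi_{k+1},\dots,\pi_r)\,J(\pi_1\times\dots\times\pi_k,\ \pi_{k+1}\times\dots\times\pi_r).
\end{equation}
We prove two claims:
\begin{enumerate}
\item[(i)] $J(\pi_1,\pi_2)$ depends only on $n_1$ and $\pi_2$;
\item[(ii)] $J(\pi_1,\pi_2)=1$ if $n_1=1$.
\end{enumerate}
These suffice. For unitary characters $\chi_k$, (ii) and \eqref{eq:stages} give $J(\chi_1,\dots,\chi_{n_1})=J(\chi_1,\dots,\chi_{n_1},\pi_2)=1$, and hence $J(\chi_1\times\dots\times\chi_{n_1},\pi_2)=1$. Then (i) settles $r=2$, and \eqref{eq:stages} settles all $r$.

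\emph{Proof of (i).} Write $c=c_2$ and $d=n_2$. Choose $v_1\in V_{c_1+n_1}(\pi_1)$ with $u(v_1)=Q_1\odot\Delta_{n_1-1}$. Then $\hat v_1(\mu)$ is $1$ at $\mu=0$ and vanishes elsewhere. So the restriction of $W_{v_1}$ to matrices with last row $(0,\dots,0,1)$ is independent of $\pi_1$. The proof of Lemma \ref{lem:two} gives $R\,u(v_1\circ v_2^0)=Q_1\odot\Delta_{n-1}$, whence
\[
\cJ(v_1\circ v_2^0)=R^{-1}\cJ(f^0).
\]

The left side is an integral over the matrices $\left(\begin{smallmatrix}0&I_{n_1}\\ I_d&x\end{smallmatrix}\right)$ with $x\in M_{d\times n_1}(\Q_p)$. The pair attached to such a matrix consists of the lattice of vectors $(\zeta_1,\zeta_2+x\zeta_1)$, with $\zeta_1\in\Z_p^{n_1}$ and $\zeta_2\in\Z_p^d$, and the last coordinate of $\zeta_1$. Thus
\[
\Lambda_1=\{\zeta_1\in\Z_p^{n_1}:x\zeta_1\in\Z_p^d\},\qquad\Lambda_2=\Z_p^d+x\Z_p^{n_1}.
\]
The pair has the required type exactly when the last coordinate maps $\Lambda_1$ onto $p^c\Z_p$. In that case $(\Lambda_1,\xi_1)$ is the image of the standard pair under $p^ch$, for some $h$ with last row $(0,\dots,0,1)$. Since $t_1\omega_1(p)=p^{n_1/2}$, the integrand is
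\[
p^{cn_1/2}\vol(\Lambda_1)^{d/2}\vol(\Lambda_2)^{-n_1/2}\,W_{v_1}(h)\,\cW_2(v_2^0[\Lambda_2,\xi_2])\,\overline{\be(x_{d,1})}.
\]
This does not depend on $\pi_1$, and it is unchanged when $\pi_1$ is twisted by any power of $|\det|$. It vanishes unless $|\det h|=1$, which forces $p^{cn_1}x$ to be integral. So the integral converges absolutely and equals its continuation. This proves (i).

\emph{Proof of (ii).} For $n_1=1$ the last integral is $p^{-cd/2}\cW_2(\Sigma)$, where
\[
\Sigma=\sum_x\overline{\be(x_d)}\;v_2^0[\Z_p^d+\Z_px,\xi_x].
\]
Here $x\in(\Q_p/\Z_p)^d$ has exact order $p^c$, and $\xi_x$ kills $\Z_p^d$ and sends $x$ to $1$. We must show that $\Sigma=p^{cd/2}\varepsilon(\frac12,\pi_2)^{-1}v_2^0$, an identity of the kind found by Kondo and Yasuda \cite{KY}. It is trivial if $c=0$, so let $c>0$.

Give $K_1(p^c)$ volume $1$, and let $\Phi$ be the characteristic function of the matrices in $M_d(\Z_p)$ with last row $(0,\dots,0,1)$ modulo $p^c$. Then
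\[
\int\Phi(g)\,|\det g|^{s+\frac{d-1}2}\pi_2(g^{-1})v_2^0\,dg=L(s,\widetilde\pi_2)\,v_2^0 .
\]
Indeed, the left side is fixed by $K_1(p^c)$, and the scalar is the zeta integral of the newform matrix coefficient of $\widetilde\pi_2$, evaluated by Humphries \cite[Theorem 1.2]{Hum}. Put $\widehat\Phi(g)=\int\Phi(h)\overline{\be(\tr gh)}\,dh$. The functional equation of \cite{GJ} gives
\begin{equation}\label{eq:GJ}
\int\widehat\Phi(g)\,|\det g|^{s+\frac{d-1}2}\pi_2(g)v_2^0\,dg=\varepsilon(\tfrac12,\pi_2)^{-1}p^{c(s-1/2)}L(s,\pi_2)\,v_2^0.
\end{equation}
Now $\widehat\Phi(g)=p^{-cd}\overline{\be(g_{dd})}$ if $g\diag(1,\dots,1,p^c)$ is integral, and $\widehat\Phi(g)=0$ otherwise. On this set $|\det g|\leq p^c$. When equality holds, $g$ takes the standard pair to $(\Z_p^d+\Z_px,\xi_x)$, where $x$ is the last column of $g$, and each class $x$ of exact order $p^c$ corresponds to one coset $gK_1(p^c)$. Comparing the coefficients of $p^{cs}$ in \eqref{eq:GJ} yields
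\[
p^{-c(d+1)/2}\,\Sigma=\varepsilon(\tfrac12,\pi_2)^{-1}p^{-c/2}v_2^0,
\]
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fourier}]
Fix $p$ and let $f=T_{\lambda^1}v_1^0\circ\dots\circ T_{\lambda^r}v_r^0$. For imaginary $\bs$, divide every exterior factor in \eqref{eq:wedge} by $Q_1\cdots Q_r$ and take the coefficient of $\bigwedge_{k\in I_n(\nu_p)}z^k$. By \eqref{eq:udef}, this gives $R\hat f(\nu_p)=\widetilde X_p$. By the uniqueness of Whittaker functionals,
\[
R\,\cJ(\diag(p^{\nu_p},1)f)=\cJ(f^0)\,\delta^{1/2}(p^{\nu_p})\,\widetilde X_p .
\]
This identity and Lemma \ref{lem:jacquet} are identities of Laurent polynomials in the $p^{-s_i}$, so they hold for all $\bs$. Multiply over all places in the region of convergence, using \eqref{eq:localglobal} and $\prod_p\varepsilon(\frac12,\pi_{j,p})=\varepsilon_jq_j^{-s_j}$.
\end{proof}

\subsection{Functional equations}
Permute the data $(\tau_i,s_i)$ in any way, and let a prime now mark the objects attached to the new order.

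\begin{coro}
For $\bs$ in general position there is a unique archimedean vector $\phi'$ with $W_{\phi'}=W_\phi$. With this choice, $E^\new/\alpha=E'^{\,\new}/\alpha'$, and
\[
E_{\bL,\bl}=\frac{\alpha}{\alpha'}\sum_{\bL',\bl'}\frac{\kappa'(\bL')}{\kappa(\bL)}\Big(\prod_{p\mid L}\frac{S_p(\bL,\bl;\bL',\bl')}{R_p}\Big)E'_{\bL',\bl'}.
\]
Here $S_p$ is the determinant of the matrix obtained from $M_p'(\bL')$ by replacing the rows selected by $\bl'$ with the rows of $M_p(\bL)$ selected by $\bl$.
\end{coro}
\begin{proof}
By Lemma \ref{lem:mackey}, the vectors of level $q_1\cdots q_r$ in the finite part of the permuted induced representation form a line. So Langlands' functional equation \cite{La} shows that $E^\new$ is the newform Eisenstein series of the permuted data for some archimedean vector $\phi''$. Theorem \ref{thm:fourier} gives $\alpha W_\phi=\alpha'W_{\phi''}$, and we take $\phi'=(\alpha'/\alpha)\phi''$. This vector is unique because the archimedean induced representation is irreducible for $\bs$ in general position. Now apply Theorem \ref{thm:A} in the old order and Theorem \ref{thm:B} in the new one. As in the proof of Lemma \ref{lem:inverse}, $\sum_{\mu_p}X_pY_p'$ is the Laplace expansion of $S_p$.
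\end{proof}

\section{Proof of the product rule}\label{sec:product}
\begin{proof}[Proof of Lemma \ref{lem:product}]
By the definition of $\circ$, we must show that
\begin{equation}\label{eq:productrule}
B_k[v_1,v_2]=\sum_{k_1+k_2=k}\big([B_{k_1}v_1,C_{k_2}v_2]+t_1[A_{n_1-k_1}v_1,B_{k_2}v_2]\big).
\end{equation}
Let $[v_1,v_2]$ have level $p^m$. We evaluate both sides at a pair $(\Lambda,\xi)$ of level $p^{m+1}$ and type $(p^{m_1},p^{m_2})$, with the convention that $v_i[\,\cdot\,]$ is zero on pairs of the wrong level.

The left side is a sum \eqref{eq:Blattice} over lattices $\Lambda'$. We group them by their graded pieces $\Lambda_i\subset\Lambda_i'\subset p^{-1}\Lambda_i$, where $[\Lambda_i':\Lambda_i]=p^{k_i}$ and $k_1+k_2=k$. The lattices between $\Lambda$ and $p^{-1}\Lambda$ with given graded pieces form a torsor under
\[
\mathcal H=\Hom(\Lambda_2'/\Lambda_2,\ p^{-1}\Lambda_1/\Lambda_1'),\qquad|\mathcal H|=p^{k_2(n_1-k_1)}.
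\]
Passing from $\Lambda$ to $\Lambda'$ multiplies the volume factor in \eqref{eq:bracket} by $p^{(k_1n_2-k_2n_1)/2}$. The product of this number, of $|\mathcal H|$, and of the constant $p^{-k(n-1-k)/2}$ in $B_k$ is
\[
\Omega=p^{-k_1(n_1-1-k_1)/2}\,p^{-k_2(n_2-1-k_2)/2}.
\]
There are two cases.

\emph{Case 1: $\xi_1$ is surjective on $p\Lambda_1'$.} Then $\xi(p\Lambda')\equiv0\bmod p$ if and only if $m_2\geq1$ and $\xi_2(p\Lambda_2')\equiv0\bmod p$. When this holds, all $|\mathcal H|$ lattices occur. Each gives a pair of type $(p^{m_1},p^{m_2-1})$, with $\xi_1'(\zeta)=\xi_1(p\zeta)$ and $\xi_2'(\zeta)=\xi_2(p\zeta)/p$. So $(\Lambda_2',\xi_2')$ runs through the terms of $B_{k_2}$, and $p(\Lambda_1',\xi_1')$ runs through the terms of $A_{n_1-k_1}$. The scaling by $p$ contributes $\omega_1(p)^{-1}$. Moreover, $\Omega$ is $p^{n_1/2}$ times the product of the normalizing constants of $A_{n_1-k_1}$ and $B_{k_2}$. This gives the second term of \eqref{eq:productrule}.

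\emph{Case 2: $m_1\geq1$ and $\xi_1(p\Lambda_1')\equiv0\bmod p$.} Now the map $\zeta\mapsto\xi(p\zeta)\bmod p^{m_2+1}$ on $\Lambda'$ descends to a homomorphism $\Lambda_2'\to\Z/p^{m_2+1}\Z$, which extends $p\xi_2$. The extensions of $p\xi_2$ form a torsor under
\[
\mathcal H'=\Hom(\Lambda_2'/\Lambda_2,\ p^{m_2}\Z/p^{m_2+1}\Z),\qquad|\mathcal H'|=p^{k_2}.
\]
The same map $\zeta\mapsto\xi(p\zeta)$ takes $p^{-1}\Lambda_1/\Lambda_1'$ onto $p^{m_2}\Z/p^{m_2+1}\Z$, and so induces a surjection $\mathcal H\to\mathcal H'$. Moving $\Lambda'$ by an element of $\mathcal H$ moves the extension by its image in $\mathcal H'$. Each extension therefore arises from exactly $p^{-k_2}|\mathcal H|$ lattices.

The condition $\xi(p\Lambda')\equiv0\bmod p$ holds if and only if the extension is $p\xi_2'$ for some $\xi_2':\Lambda_2'\to\Z/p^{m_2}\Z$ extending $\xi_2$. The resulting pair has type $(p^{m_1-1},p^{m_2})$. Its graded pieces are $(\Lambda_1',\xi_1')$, with $\xi_1'(\zeta)=\xi_1(p\zeta)/p$, and $(\Lambda_2',\xi_2')$. These run through the terms of $B_{k_1}$ and $C_{k_2}$, and $p^{-k_2}\Omega$ is the product of the normalizing constants of these two operators. This gives the first term of \eqref{eq:productrule}.
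\end{proof}

\end{document}
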